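\documentclass{revtex4}
\usepackage{bm}
\usepackage{amsmath}

\begin{document}

\title{Complete spectrum of electromagnetic and matter waves in electrically polarized BECs of rotating molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waves in a uniform electrically polarized Bose-Einstein condensate (BEC) are studied with the full Maxwell equations, the R\"ontgen current of moving dipoles, and all rotational levels of the molecules. The mean-field dispersion equation is obtained in closed form for every wave vector. For dipoles of fixed direction, light and matter decouple exactly. The previously predicted splitting of light, shift of the Bogoliubov mode propagating across the field, and instability at large polarization then disappear. For rotating molecules we prove a necessary and sufficient stability condition, which does not contain the speed of light. The frequencies interlace with those of the electrostatic theory, and a sum rule bounds the difference. In any nonzero field exactly three branches are gapless. Rotation splits the light, and the long extraordinary wave is the faster one at every field and density. In the ferroelectric state the ordinary photon and the orientational Goldstone wave are replaced by one gapped wave and one wave with quadratic dispersion. We also find the speeds of sound and light for an arbitrary equation of state, to all orders in the field and in $1/c$.
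\end{abstract}

\pacs{03.75.Kk 03.75.Hh}
\keywords{Bose-Einstein condensate; polar molecules; transverse waves; R\"ontgen current; stability}
\maketitle

\section{Introduction}

Dipolar Bose-Einstein condensates (BECs) are usually described by a Gross-Pitaevskii (GP) equation in which the dipoles are frozen and interact instantaneously \cite{Lahaye}. Condensates of polar molecules now exist \cite{Bigagli,Kwak}. The dipole of a molecule can turn, and a changing polarization can create a transverse electromagnetic field. A theory of waves in such a medium should include both effects.

Two forms of the instantaneous potential appear in the literature. Their Fourier images are
\begin{equation}\label{pot}
U_{dd}(\mathbf k)=4\pi(\mathbf d_1\cdot\hat{\mathbf k})(\mathbf d_2\cdot\hat{\mathbf k})-\lambda\,\mathbf d_1\cdot\mathbf d_2,\qquad \hat{\mathbf k}=\mathbf k/k .
\end{equation}
The common choice is $\lambda=4\pi/3$ \cite{Lahaye}. The potential with the delta-function term, used in Ref.~\cite{AK}, has $\lambda=0$. We allow any $0\le\lambda\le4\pi$.

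Andreev and Kuz'menkov \cite{AK} coupled the quantum hydrodynamics of a polarized BEC to the Maxwell equations. They found two matter waves and two electromagnetic waves, and predicted three effects governed by the parameter $4\pi P_0^2/mn_0c^2$, where $P_0$ is the polarization, $n_0$ the concentration and $m$ the mass. The first is a splitting of light, largest for propagation across the external field. The second is an upward shift of the Bogoliubov mode propagating in that direction. The third is a solution with $\omega^2<0$ when the parameter is large. Their model has no rotational energy, and its electric current is $\partial_t\mathbf P$.

The internal motion of molecules has been studied mainly in the electrostatic approximation. This work includes interaction-induced ferroelectricity \cite{Lin}, the dielectric superfluid \cite{Wilson12}, and polarization waves of two-level molecules \cite{Wilson14}. The closest work is that of Smith, Rittenhouse, Wilson and Peden \cite{Smith}. They found the Bogoliubov spectrum of a quasi-two-dimensional BEC of rigid rotors numerically, with a truncated set of levels and without the transverse field.

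The mixing of light with internal transitions goes back to Hopfield \cite{Hopfield}, and light and sound in a BEC of particles with dipole moments were considered in Ref.~\cite{Poluektov}. A moving electric dipole also couples to the magnetic field. This R\"ontgen interaction is well known \cite{Baxter,Wilkens} and has been applied to phases and stationary flows of condensates \cite{Leonhardt,Wood}. A Lorentz-invariant theory of long waves in a neutral superfluid, with a Lagrangian quadratic in the electromagnetic field, was given in Refs.~\cite{Caputo,Esposito}. Reference~\cite{Caputo} contains the photon-phonon vertex induced by an external field.

In this paper we solve the linear problem with rotation, retardation and the R\"ontgen interaction present together. We do not truncate the rotational levels or expand in the field, the density or the wave number. The R\"ontgen interaction cancels all three effects of Ref.~\cite{AK}. The transverse field couples to the matter waves only through rotation, and we obtain exact statements on stability, on the number and order of the branches, and on the splitting of light. For long waves we also remove the mean-field approximation and the weak-field restriction of Refs.~\cite{Caputo,Esposito}.

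Section II gives the model and its equilibrium. The dispersion equation is derived in Sec.~III and analyzed in Sec.~IV. Section V is a summary. Two auxiliary derivations are placed in the appendices.

\section{Basic equations}

A molecule is a rigid rotor with dipole moment $\mathbf d=d\,\mathbf l$, $|\mathbf l|=1$, and rotational energy $b\mathbf L^2$, where $\mathbf L$ is the angular momentum in units of $\hbar$. The condensate wave function is $\Psi(\mathbf r,\mathbf l,t)$. Products such as $\Psi^\dagger\Psi$ include integration over $\mathbf l$, so that $n=\Psi^\dagger\Psi$ and $\mathbf P=\Psi^\dagger\mathbf d\Psi$. We use Gaussian units.

A dipole with velocity $\mathbf v$ has the interaction Lagrangian $\mathbf d\cdot(\mathbf E+\mathbf v\times\mathbf B/c)$. Its kinetic momentum is therefore $\bm\pi=-i\hbar\nabla+\mathbf d\times\mathbf B/c$ \cite{Baxter,Wilkens}. With a contact interaction $g$ independent of orientation, the mean-field Lagrangian density is
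\begin{equation}\label{Lag}
\mathcal L=i\hbar\Psi^\dagger\partial_t\Psi-\frac{|\bm\pi\Psi|^2}{2m}-b\Psi^\dagger\mathbf L^2\Psi-\frac g2n^2+\frac\lambda2P^2+\mathbf P\cdot\mathbf E+\frac{E^2-B^2}{8\pi}.
\end{equation}
Variation of $\Psi$ gives the GP equation
\begin{equation}\label{GP}
i\hbar\partial_t\Psi=\Bigl[\frac{\bm\pi^2}{2m}+b\mathbf L^2-\mathbf d\cdot(\mathbf E+\lambda\mathbf P)+gn\Bigr]\Psi .
\end{equation}
The field obeys
\begin{equation}\label{Max}
\nabla\cdot\mathbf B=0,\quad \nabla\cdot\mathbf E=-4\pi\nabla\cdot\mathbf P,\quad
c\nabla\times\mathbf E=-\partial_t\mathbf B,\quad c\nabla\times\mathbf B=\partial_t\mathbf E+4\pi\mathbf j,
\end{equation}
with the current
\begin{equation}\label{cur}
j^\alpha=\partial_tP^\alpha+\partial_\beta\bigl(R^{\alpha\beta}-R^{\beta\alpha}\bigr),\qquad
R^{\alpha\beta}=\frac1m\,\mathrm{Re}\,\Psi^\dagger d^\alpha\pi^\beta\Psi .
\end{equation}
At $c\to\infty$ these equations reproduce the potential (\ref{pot}).

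The second term of $\mathbf j$ is the R\"ontgen current, which is absent in Ref.~\cite{AK}. It is of the same order as the first term. Indeed, two opposite charges translated together carry the current $-\mathbf v(\mathbf d\cdot\nabla)\delta(\mathbf r)$, whereas $\partial_t\mathbf P=-\mathbf d(\mathbf v\cdot\nabla)\delta(\mathbf r)$. Formula (\ref{cur}) gives the former expression.

In equilibrium $n=n_0$, $\mathbf B=0$, and the field inside the medium is $E_0\mathbf e_z$ with $E_0\ge0$. Each molecule feels the local field $F_0=E_0+\lambda P_0>0$ and occupies the ground state $|0\rangle$ of
\[
h=b\mathbf L^2-F_0d_z .
\]
We write the ground energy as $-w(F_0)$ and the excitation energies as $0=\Delta_0<\Delta_1\le\Delta_2\le\dots$ The eigenfunctions $|j\rangle$ are chosen real, with azimuthal dependence $\cos M\varphi$ or $\sin M\varphi$. Each vector $\mathbf d_j=\langle j|\mathbf d|0\rangle$ is then real, and either vanishes or lies along a coordinate axis. In particular $\mathbf d_0=d_0\mathbf e_z$, $d_0=w'(F_0)$, and $P_0=n_0d_0$.

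The ground energy depends only on the modulus of the field. Second-order perturbation theory therefore gives the polarizabilities
\begin{equation}\label{alpha}
\alpha_\perp=2\sum_{j\ge1}\frac{(d_j^x)^2}{\Delta_j}=\frac{w'(F_0)}{F_0},\qquad
\alpha_\parallel=2\sum_{j\ge1}\frac{(d_j^z)^2}{\Delta_j}=w''(F_0).
\end{equation}
In Appendix A we prove that $\alpha_\perp$ decreases strictly from $d^2/3b$ to zero as $F_0$ grows, and that
\begin{equation}\label{ineq}
0<\alpha_\parallel<\alpha_\perp\qquad\text{for all }F_0>0 .
\end{equation}
The self-consistency condition reads
\begin{equation}\label{self}
1-\lambda n_0\alpha_\perp(F_0)=E_0/F_0 .
\end{equation}
By monotonicity it has exactly one positive root for each $E_0>0$. At $E_0=0$ it has a positive root, again unique, if and only if $\lambda n_0d^2>3b$. This root is the ferroelectric state.

\section{Collective excitations in the BEC of rotors: Dispersion equation}

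We write the perturbed wave function as
\[
\Psi=e^{-i(gn_0-w)t/\hbar}\sqrt{n_0}\Bigl[|0\rangle+\sum_{j\ge0}\Bigl(\frac{q_j}{2n_0}+\frac{is_j}{\hbar}\Bigr)|j\rangle\Bigr]
\]
with real fields $q_j$ and $s_j$. Then $\delta n=q_0$ and $\delta\mathbf P=\sum_j\mathbf d_jq_j$. We take a Fourier component with $\mathbf k=k(\sin\theta,0,\cos\theta)\neq0$ and use the Coulomb gauge with vector potential $c\,\mathbf a$. The longitudinal and transverse fields are $\mathbf E_L=-4\pi\hat{\mathbf k}(\hat{\mathbf k}\cdot\delta\mathbf P)$ and $\mathbf E_T=-\dot{\mathbf a}$. Let us introduce $\mathbf G=\mathbf E_L+\lambda\,\delta\mathbf P$ and
\begin{equation}\label{defs}
T=\frac{\hbar^2k^2}{2m},\quad U_j=T+\Delta_j,\quad W_j=U_j+2gn_0\delta_{j0},\quad r_j=\frac{\Delta_j}{U_j},\quad\gamma_j=\frac{\sqrt{2n_0U_j}}{\hbar}.
\end{equation}

We have $\mathbf d\times\mathbf B/c=\nabla(\mathbf d\cdot\mathbf a)-(\mathbf d\cdot\nabla)\mathbf a$, and the divergence of this vector is $-k^2\mathbf d\cdot\mathbf a$. The imaginary and real parts of the linearized equation (\ref{GP}) are thus
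\begin{equation}\label{lin}
\dot q_j=\frac{2n_0}{\hbar^2}\bigl(U_js_j+T\,\mathbf d_j\cdot\mathbf a\bigr),\qquad
\dot s_j=-\frac{W_j}{2n_0}q_j+\mathbf d_j\cdot(\mathbf G+\mathbf E_T).
\end{equation}
To first order $R^{\alpha\beta}=(n_0/m)\sum_jd_j^\alpha(\nabla s_j+\mathbf d_j\times\mathbf B/c)^\beta$. Equations (\ref{lin}) give $\partial_tP^\alpha+\partial_\beta R^{\alpha\beta}=(2n_0/\hbar^2)\sum_j\Delta_jd_j^\alpha s_j$. The transverse part of $-\partial_\beta R^{\beta\alpha}$ is $-(n_0/m)\sum_j(\mathbf d_j\cdot\mathbf k)^2a^\alpha$.

The reflection $y\to-y$ separates the problem into two sectors. The ordinary sector contains the odd states $|j\rangle$ and the field polarized along $\mathbf t=\mathbf e_y$. The extraordinary sector contains the even states and the field polarized along $\mathbf t=(\cos\theta,0,-\sin\theta)$. In each sector we put $\mathbf a=a\mathbf t$, $\mathbf E_T=E_T\mathbf t$ and $d_j^t=\mathbf d_j\cdot\mathbf t$. The last Maxwell equation becomes
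\[
\dot E_T=\Bigl[c^2k^2+\frac{4\pi n_0}{m}\sum_j(\mathbf d_j\cdot\mathbf k)^2\Bigr]a-\frac{8\pi n_0}{\hbar^2}\sum_j\Delta_jd_j^ts_j ,
\]
where the first sum runs over the states of both sectors. Eliminating $s_j$ by the first equation (\ref{lin}), we obtain
\begin{align}
\ddot q_j&=-\frac{U_jW_j}{\hbar^2}q_j+\gamma_j^2\bigl(\mathbf d_j\cdot\mathbf G+r_jd_j^tE_T\bigr),\label{qeq}\\
\dot E_T&=\omega_t^2a-4\pi\sum_jr_jd_j^t\dot q_j,\qquad \dot a=-E_T,\label{Eeq}
\end{align}
where
\begin{equation}\label{wt}
\omega_t^2=c^2k^2+\frac{4\pi n_0}{m}\sum_j\bigl[(\mathbf d_j\cdot\mathbf k)^2+k^2r_j(d_j^t)^2\bigr].
\end{equation}
The transverse field is coupled to the amplitude $q_j$ with the weight $r_j$. For the concentration wave this weight is $r_0=0$.

For the time dependence $e^{-i\omega t}$ we define three tensors
\begin{equation}\label{chi}
\chi_\ell^{\alpha\beta}=2n_0\sum_{j\ge0}\frac{(r_j)^\ell\,U_j\,d_j^\alpha d_j^\beta}{U_jW_j-\hbar^2\omega^2},\qquad \ell=0,1,2,
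\end{equation}
with $(r_j)^0=1$. They are diagonal, with components $\chi_\ell^\perp$, $\chi_\ell^\perp$, $\chi_\ell^\parallel$. Equation (\ref{qeq}) gives $\delta\mathbf P=\chi_0\mathbf G+\chi_1\mathbf E_T$ and $\sum_jr_j\mathbf d_jq_j=\chi_1\mathbf G+\chi_2\mathbf E_T$. After substitution of $\mathbf G$ these two vectors equal $X_0\mathbf E_L+X_1\mathbf E_T$ and $X_1\mathbf E_L+X_2\mathbf E_T$, where
\begin{equation}\label{X}
X_0=\frac{\chi_0}{1-\lambda\chi_0},\qquad X_1=\frac{\chi_1}{1-\lambda\chi_0},\qquad X_2=\chi_2+\frac{\lambda\chi_1^2}{1-\lambda\chi_0}.
\end{equation}
Equation (\ref{Eeq}) reads $(\omega_t^2-\omega^2)E_T=4\pi\omega^2\sum_jr_jd_j^tq_j$. Together with the formula for $\mathbf E_L$ it gives the dispersion equation. For the ordinary waves it is
\begin{equation}\label{ord}
\frac{\omega_t^2}{\omega^2}=1+4\pi X_2^\perp ,
\end{equation}
and for the extraordinary waves it is
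\begin{multline}\label{ext}
\Bigl[1+4\pi\bigl(X_0^\perp\sin^2\theta+X_0^\parallel\cos^2\theta\bigr)\Bigr]
\Bigl[1+4\pi\bigl(X_2^\perp\cos^2\theta+X_2^\parallel\sin^2\theta\bigr)-\frac{\omega_t^2}{\omega^2}\Bigr]\\
=16\pi^2\bigl(X_1^\perp-X_1^\parallel\bigr)^2\sin^2\theta\cos^2\theta .
\end{multline}
Linearization is the only approximation made in passing from (\ref{Lag}) to these equations.

To locate the roots we use an equivalent symmetric eigenvalue problem. It also covers the frequencies at which a denominator in (\ref{chi}) or (\ref{X}) vanishes. Put
\[
z_j=\dot q_j/\gamma_j,\qquad z_*=\omega_ta/\sqrt{4\pi},\qquad \beta_j=\sqrt{4\pi}\,\gamma_jr_jd_j^t,\qquad \mathbf p=\sum_j\gamma_j\mathbf d_jz_j .
\]
Equations (\ref{qeq}) and (\ref{Eeq}) become $\ddot z=-Hz$. The real symmetric operator $H$ has the quadratic form
\begin{equation}\label{H}
H[z]=H_0[z]+\Bigl(\omega_tz_*-\sum_j\beta_jz_j\Bigr)^2,\qquad
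H_0[z]=\sum_j\frac{U_jW_j}{\hbar^2}z_j^2+4\pi(\hat{\mathbf k}\cdot\mathbf p)^2-\lambda p^2 .
\end{equation}
The eigenvalues of $H$ are the squared frequencies. The operator $H_0$ does not contain $c$, and its eigenvalues are the squared frequencies of the electrostatic theory.

The double commutator of $\mathbf d\cdot\mathbf t$ with $h$ gives the sum rule $\sum_j\Delta_j(d_j^t)^2=bd^2\langle0|1-(\mathbf l\cdot\mathbf t)^2|0\rangle$, valid for any unit vector $\mathbf t$. Since $U_jr_j^2\le\Delta_j$, we have
\begin{equation}\label{wr}
\sum_j\beta_j^2\le\omega_r^2\equiv\frac{8\pi n_0bd^2}{\hbar^2}.
\end{equation}
The sum rule also shows that $H$ is a diagonal operator plus a bounded operator of finite rank. For $b>0$ its diagonal entries tend to infinity. Hence $H$ is self-adjoint with discrete spectrum, and the min-max principle applies.

\section{Dispersion dependencies}

\subsection{Dipoles of fixed direction}

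The Hamiltonian of Ref.~\cite{AK} corresponds to $b=0$ and $\lambda=0$. At $b=0$ the factor $e^{iF_0d_zt/\hbar}$ removes the static field from equation (\ref{GP}). Any real axially symmetric function of $\mathbf l$ can then serve as $|0\rangle$, and the equations of Sec.~III hold with all $\Delta_j=0$. Thus all $r_j$ vanish, and light and matter decouple exactly.

Both polarizations of light have the same frequency,
\begin{equation}\label{frozenlight}
\omega^2=c^2k^2+\frac{4\pi n_0}{m}\bigl\langle(\mathbf d\cdot\mathbf k)^2\bigr\rangle ,
\end{equation}
where the average is taken in $|0\rangle$. There is no splitting at any angle. For aligned dipoles the shift is proportional to $\cos^2\theta$, so it vanishes in the direction where Ref.~\cite{AK} finds the largest effect.

The matter waves are the electrostatic ones for every value of $c$. For $\lambda=0$ the first bracket of (\ref{ext}) gives
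\begin{equation}\label{frozenmatter}
1+\frac{4\pi n_0}{m}\Bigl[\frac{(\mathbf d_0\cdot\mathbf k)^2}{\omega_B^2-\omega^2}+\frac{\langle(\mathbf d\cdot\mathbf k)^2\rangle-(\mathbf d_0\cdot\mathbf k)^2}{T^2/\hbar^2-\omega^2}\Bigr]=0,\qquad \hbar^2\omega_B^2=T(T+2gn_0).
\end{equation}
At $\theta=\pi/2$ the variable $z_0$ separates in (\ref{H}), and the concentration wave has exactly the Bogoliubov frequency $\omega_B$. For $g\ge0$ the form (\ref{H}) is positive, so no solution with $\omega^2<0$ exists at any polarization. None of the three effects of Ref.~\cite{AK} survives when the R\"ontgen interaction is included.

For $\lambda=0$ the absence of the shift extends to finite amplitudes and to $b>0$. Take $\Psi=\Phi(x,y,t)|0\rangle$, where $\Phi$ solves the GP equation without dipoles, up to a uniform phase. If $\mathbf J$ is its particle current, then $R^{\alpha\beta}=d_0\delta^{\alpha z}J^\beta$. We get $\nabla\cdot\mathbf P=0$ and $\mathbf j=\mathbf d_0(\partial_tn+\nabla\cdot\mathbf J)-d_0\partial_z\mathbf J=0$. Every such flow, including solitons and vortices, therefore solves (\ref{GP})--(\ref{cur}) with $\mathbf E=\mathbf E_0$ and $\mathbf B=0$.

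\subsection{Matter waves}

From now on $b>0$. We begin with stability. The substitution $z_*'=\omega_tz_*-\sum_j\beta_jz_j$ is bounded and invertible, and turns (\ref{H}) into $H_0[z]+z_*'^2$. So $H$ and $H_0$ have the same number of negative eigenvalues at every $\mathbf k$. The transverse field neither creates nor removes an instability. The mechanism is that of the no-go theorem for the superradiant transition \cite{RWZ}, here at finite $k$ and with the magnetic coupling included.

Let us show that \emph{all frequencies are real for all $\mathbf k$ if and only if}
\begin{equation}\label{gc}
g\ge g_c\equiv\frac{\lambda d_0^2}{1-\lambda n_0\alpha_\parallel}.
\end{equation}
The denominator is positive by (\ref{ineq}) and (\ref{self}).

Suppose that (\ref{gc}) holds. For $\lambda=0$ positivity of $H_0$ is evident. For $\lambda>0$ we have $g>0$, and the Cauchy inequality gives, for each Cartesian component,
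\begin{equation}\label{CS}
(p^\alpha)^2\le\Bigl(2n_0\sum_j\frac{(d_j^\alpha)^2}{W_j}\Bigr)\sum_{j:\,d_j^\alpha\ne0}\frac{U_jW_j}{\hbar^2}z_j^2 .
\end{equation}
The three sets of indices on the right are disjoint. The first factor is at most $n_0\alpha_\perp$ for the $x$ and $y$ components, and at most $n_0\alpha_\parallel+d_0^2/g$ for the $z$ component. By (\ref{self}) and (\ref{gc}) neither number exceeds $1/\lambda$. Hence $H_0\ge0$.

Conversely, take $\theta=\pi/2$ and the trial vector $\gamma_0z_0=1$, $\gamma_jz_j=2n_0fd_j^z/\Delta_j$ for $j\ge1$, with $f=\lambda d_0/(1-\lambda n_0\alpha_\parallel)$. As $k\to0$,
\[
H_0[z]\to g+n_0\alpha_\parallel f^2-\lambda(d_0+n_0\alpha_\parallel f)^2=g-g_c .
\]
For $g<g_c$ this is negative, which completes the proof.

Next we compare the exact and electrostatic spectra of a stable state. In either sector let $\omega_1\le\omega_2\le\dots$ be the frequencies of $H$, and $\bar\omega_1\le\bar\omega_2\le\dots$ those of $H_0$. The operator $H$ is obtained from $H_0\oplus0$ by adding a nonnegative operator of rank one. Consequently
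\begin{equation}\label{inter}
0\le\omega_1\le\bar\omega_1\le\omega_2\le\bar\omega_2\le\dots
\end{equation}
For a lower bound we use $(A-C)^2\ge\kappa A^2-\kappa C^2/(1-\kappa)$, valid for $0\le\kappa<1$. With (\ref{wr}) it gives
\[
H\ge\Bigl(H_0-\frac{\kappa\omega_r^2}{1-\kappa}\Bigr)\oplus\kappa\omega_t^2 .
\]
Let $0<\bar\omega_i<ck$ and choose $\kappa=\bar\omega_i^2/c^2k^2$. Then $\kappa\omega_t^2\ge\bar\omega_i^2$, so the right-hand side has at most $i-1$ eigenvalues below $\bar\omega_i^2-\kappa\omega_r^2/(1-\kappa)$. We arrive at
\begin{equation}\label{bound}
0\le1-\frac{\omega_i^2}{\bar\omega_i^2}\le\frac{\omega_r^2}{c^2k^2-\bar\omega_i^2}.
\end{equation}
\emph{The transverse field can only lower a matter wave lying below the light cone, and by no more than (\ref{bound}).} The bound holds for all such branches, at all angles and fields, and up to the stability threshold.

As an estimate take NaCs, with $d\approx4.6$ D, $b/2\pi\hbar\approx1.74$ GHz and $m\approx2.6\times10^{-22}$ g, at $n_0=10^{13}$ cm$^{-3}$. Then $\omega_r\approx2.3\times10^8$ s$^{-1}$. For wavelengths below $100$ $\mu$m and $\bar\omega_i\ll ck$, the right-hand side of (\ref{bound}) is less than $2\times10^{-10}$.

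We can also count the gapless branches. Consider both sectors, and set $z_0$ and the two variables $z_*$ equal to zero. On this subspace (\ref{CS}) holds without the term $j=0$, and (\ref{ineq}) gives $H[z]\ge(1-\lambda n_0\alpha_\perp)\sum_jU_j^2z_j^2/\hbar^2$. By (\ref{self}) and the min-max principle, all frequencies except the three lowest satisfy
\begin{equation}\label{gap}
\hbar\omega\ge\sqrt{E_0/F_0}\,\bigl(\Delta_1+\hbar^2k^2/2m\bigr).
\end{equation}
On the span of the three excluded variables the form is $O(k^2)$. Thus for $E_0>0$ a stable state has exactly three gapless branches: sound and two light waves. The second gapless matter wave of Ref.~\cite{AK} does not persist when the molecules can rotate.

A somewhat stronger condition than (\ref{gc}) controls perturbations of any amplitude. Consider smooth solutions approaching equilibrium fast enough at infinity. They conserve the excess energy, the excess particle number, and the integral of the perturbation of $E_z+4\pi P_z$. A combination of these quantities is
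\begin{equation}\label{en}
\int\Bigl[\frac{|\bm\pi\Psi|^2}{2m}+\frac{|\mathbf E-\mathbf E_0|^2+B^2}{8\pi}+V-\frac\lambda2|\mathbf P-\mathbf P_0|^2\Bigr]d\mathbf r,\qquad
V=\Psi^\dagger(h+w)\Psi+\frac g2(n-n_0)^2 .
\end{equation}
Put $\bar{\mathbf d}=\mathbf P/n$. Appendix A shows that $\Psi^\dagger(h+w)\Psi\ge n|\bar{\mathbf d}-\mathbf d_0|^2/2\alpha_\perp$. The vector $\mathbf P-\mathbf P_0$ equals both $n_0(\bar{\mathbf d}-\mathbf d_0)+(n-n_0)\bar{\mathbf d}$ and $n(\bar{\mathbf d}-\mathbf d_0)+(n-n_0)\mathbf d_0$. Its modulus is therefore at most $\sqrt{nn_0}\,|\bar{\mathbf d}-\mathbf d_0|+d|n-n_0|$. For $g>0$ the Cauchy inequality gives
\[
\tfrac12\lambda|\mathbf P-\mathbf P_0|^2\le\lambda\bigl(n_0\alpha_\perp+d^2/g\bigr)V .
\]
If $E_0>0$ and $g>\lambda d^2F_0/E_0$, the coefficient of $V$ is less than one. The uniform state is then a global minimum of (\ref{en}), and the integrals of $(n-n_0)^2$, $|\mathbf P-\mathbf P_0|^2$, $|\mathbf E-\mathbf E_0|^2$ and $B^2$ stay bounded by constants times the initial value of (\ref{en}). For $\lambda=0$ this covers every repulsive condensate.

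\subsection{Electromagnetic waves}

Let $E_0>0$, put $\omega=uk$, and let $k\to0$. All components of the tensors (\ref{chi}) tend to $n_0\alpha_\perp$ or $n_0\alpha_\parallel$, except that $\chi_0^\parallel$ has the additional term $n_0d_0^2/(gn_0-mu^2)$. For light this term is $O(c^{-2})$. The ratio $\omega_t/k$ tends to a speed $\tilde c=c\,[1+O(c^{-2})]$. Up to relative corrections of order $c^{-2}$, equations (\ref{ord}) and (\ref{ext}) give the speeds of a uniaxial medium,
\begin{equation}\label{uni}
u_o^2=\frac{c^2}{\varepsilon_\perp},\qquad u_e^2=c^2\Bigl(\frac{\cos^2\theta}{\varepsilon_\perp}+\frac{\sin^2\theta}{\varepsilon_\parallel}\Bigr),\qquad
\varepsilon_{\perp,\parallel}=1+\frac{4\pi n_0\alpha_{\perp,\parallel}}{1-\lambda n_0\alpha_{\perp,\parallel}} .
\end{equation}
By (\ref{ineq}) and (\ref{self}), $1<\varepsilon_\parallel<\varepsilon_\perp$. So \emph{for $\sin\theta\ne0$ the speeds (\ref{uni}) satisfy $u_e>u_o$ at every field and density.}

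In a weak field, perturbation theory gives $w=d^2F_0^2/6b-11d^4F_0^4/1080b^3+\dots$ For a dilute gas the splitting is then
\begin{equation}\label{split}
\frac{\omega_e-\omega_o}{ck}\simeq2\pi n_0(\alpha_\perp-\alpha_\parallel)\sin^2\theta\simeq\frac{22\pi}{135}\,\frac{n_0d^4F_0^2}{b^3}\sin^2\theta .
\end{equation}
With the parameters above, $dF_0=b/2$ and $\theta=\pi/2$, it is about $2\times10^{-6}$. The formula $2\pi n_0d^2/mc^2$ of Ref.~\cite{AK} would give $6\times10^{-21}$.

In the ferroelectric state, $E_0=0$, the transverse field changes the dispersion law itself. The functions $\chi_\ell^\perp$ are analytic in $k^2$ and $\omega^2$ near the origin, where by (\ref{self}) they all equal $1/\lambda$. The commutator $[h,L_x]=-iF_0d_y$ gives $\sum_j(d_j^y/\Delta_j)^2=\langle L_x^2\rangle/F_0^2=\langle\mathbf L^2\rangle/2F_0^2$. Using $F_0=\lambda n_0d_0$ we find
\[
1-\lambda\chi_0^\perp=\frac{T\langle\mathbf L^2\rangle}{\lambda n_0d_0^2}+O(k^4)+O(\omega^2).
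\]
The coefficient of $\omega^2$ here is negative. The electrostatic equation $1-\lambda\chi_0^\perp=0$ therefore describes a Goldstone wave with $\bar\omega\propto k$.

In the exact equation (\ref{ord}) we put $\omega^2=\zeta k^4$ and multiply by $k^2$. Both sides become analytic in $k^2$ and $\zeta>0$. At $k=0$ the equation is $\tilde c^2/\zeta=8\pi mn_0d_0^2/\hbar^2\langle\mathbf L^2\rangle$, which has a simple root. The implicit function theorem gives
\begin{equation}\label{quad}
\omega=\frac{\hbar\tilde c}{d_0}\sqrt{\frac{\langle\mathbf L^2\rangle}{8\pi mn_0}}\;k^2\,\bigl[1+O(k^2)\bigr].
\end{equation}
This is the only gapless ordinary wave. Indeed, in this sector $\sum_j\beta_jz_j=\sqrt{4\pi}\,p^y+O(k^2)|z|$. Since $\lambda\le4\pi$, on the subspace $z_*=0$ we have $H[z]\ge[\Delta_1^2/\hbar^2-O(k^2)]|z|^2$.

Thus, for any finite $c$, the ordinary photon and the Goldstone wave are replaced at long wavelengths by the quadratic wave (\ref{quad}) and a wave with a gap of at least $\Delta_1$. Similar pairs are known for charged elastic media \cite{Beekman} and for pions mixing with photons \cite{Sogabe}. For NaCs the ferroelectric state requires $n_0\approx4\times10^{17}$ cm$^{-3}$ or more, far outside the dilute regime. Formula (\ref{quad}) is therefore a property of the model rather than a prediction for present gases.

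\subsection{Long waves for an arbitrary equation of state}

The model (\ref{Lag}) uses the mean field and Newtonian kinematics. For long waves both can be dropped. Consider any neutral superfluid at zero temperature in a field $E_0>0$. We assume that its internal excitations are gapped and that its dynamics is invariant under Lorentz transformations, inversion and time reversal.

Let $\mathcal E(n,E)$ be its energy density at rest in a given field, including the rest energy and the coupling to the field, so that $P=-\partial_E\mathcal E$. Let $\eta_\perp$ and $\eta_\parallel$ be its inverse magnetic permeabilities. We define, at equilibrium,
\begin{gather}
\varepsilon_\perp=1+\frac{4\pi P_0}{E_0},\quad \varepsilon_\parallel=1+4\pi\partial_EP,\quad K=n_0^2\partial_n^2\mathcal E,\quad \tilde P=\frac{(\varepsilon_\perp-\eta_\perp)E_0}{4\pi},\notag\\
Q=n_0\partial_nP-\tilde P,\qquad \rho_\parallel=\frac{n_0\partial_n\mathcal E}{c^2},\qquad\rho_\perp=\rho_\parallel+\frac{\tilde PE_0}{c^2}.\label{par}
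\end{gather}
The diagonal tensors $\varepsilon$, $\eta$ and $\rho$ are taken to be positive. Appendix B shows that the ordinary wave has the speed given by
\begin{equation}\label{covo}
\varepsilon_\perp u^2=c^2(\eta_\perp\cos^2\theta+\eta_\parallel\sin^2\theta)+\frac{4\pi\tilde P^2}{\rho_\perp}\cos^2\theta .
\end{equation}
The speeds of sound and of the extraordinary wave are the roots of
\begin{equation}\label{cove}
u^4-u^2\,\mathrm{tr}(MS)+\det M\det S=0 .
\end{equation}
Here, with $P_\theta=\tilde P\cos\theta$, $\bm\Pi=P_\theta\hat{\mathbf k}+Q\mathbf e_z$ and $\mathbf t=(\cos\theta,0,-\sin\theta)$,
\begin{equation}\label{MS}
M=\begin{pmatrix}\hat{\mathbf k}\rho^{-1}\hat{\mathbf k}&-P_\theta\,\hat{\mathbf k}\rho^{-1}\mathbf t\\[2pt]
-P_\theta\,\hat{\mathbf k}\rho^{-1}\mathbf t&\ \frac{\eta_\perp c^2}{4\pi}+P_\theta^2\,\mathbf t\rho^{-1}\mathbf t\end{pmatrix},\qquad
S=\begin{pmatrix}K+4\pi\bm\Pi\varepsilon^{-1}\bm\Pi&\ -4\pi\bm\Pi\varepsilon^{-1}\mathbf t\\[2pt]
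-4\pi\bm\Pi\varepsilon^{-1}\mathbf t&4\pi\,\mathbf t\varepsilon^{-1}\mathbf t\end{pmatrix}.
\end{equation}
The matrix $M$ is positive definite, $S_{22}>0$, and
\[
\det S=\frac{4\pi}{\varepsilon_\perp\varepsilon_\parallel}\Bigl[K(\varepsilon_\perp\sin^2\theta+\varepsilon_\parallel\cos^2\theta)+4\pi(n_0\partial_nP)^2\cos^2\theta\Bigr].
\]
So the speeds are real in all directions if and only if $K\ge0$.

Across the field, equation (\ref{cove}) reduces to
\begin{equation}\label{perp}
(K-\rho_\perp u^2)(\eta_\perp c^2-\varepsilon_\parallel u^2)=4\pi Q^2u^2 .
\end{equation}
In a nonmagnetic medium $Q=n_0^2\,\partial_n(P/n)$. Hence \emph{sound propagating across the field in such a medium mixes with light if and only if the dipole moment per particle depends on the density.} The mixing pushes the lower root below $K/\rho_\perp$.

For fully polarized particles with $\mathcal E=mc^2n+gn^2/2-ndE$ and $\eta=1$ we have $Q=0$ and $u^2=gn_0/(m+gn_0/c^2)$. This speed is independent of $d$ to all orders in $1/c$.

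As a check, the limit $k\to0$ of equation (\ref{ext}) at $\theta=\pi/2$ has exactly the form (\ref{perp}), with $\rho_\perp=mn_0$, $\eta_\perp c^2=\tilde c^2$, $K=n_0^2(g-g_c)$ and $Q=P_0\lambda n_0\alpha_\parallel/(1-\lambda n_0\alpha_\parallel)$.

\section{Conclusion}

We have obtained the dispersion equations (\ref{ord}) and (\ref{ext}) for all waves in a uniform polarized BEC of rigid rotors. With the R\"ontgen current included, dipoles of fixed direction do not split the light, and their matter waves carry no transverse field. This corrects the conclusions of Ref.~\cite{AK}.

For rotating molecules the stability threshold is (\ref{gc}) at any speed of light. The branches are ordered by (\ref{inter}), and (\ref{bound}) bounds the error of the electrostatic approximation. Light is split with a definite sign, and in the ferroelectric state the lowest ordinary wave becomes quadratic.

These results concern an unbounded medium in a static field, in the mean-field approximation with an orientation-independent contact interaction. Traps, microwave dressing and damping have not been considered. The long-wave formulas (\ref{covo})--(\ref{perp}) do not rely on the mean field.

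\section{Appendix A: polarizabilities of the rigid rotor}

We use the Lee-Yang theorem for the classical Heisenberg ferromagnet \cite{SF,DN}; see Ref.~\cite{FR} for a survey. For unit vectors $\mathbf l_i$ in three dimensions and $J>0$, it states that
\[
\int\prod_{i=1}^Nd\mathbf l_i\,\exp\Bigl(J\sum_{i=1}^{N-1}\mathbf l_i\cdot\mathbf l_{i+1}+x\sum_{i=1}^Nl_i^z\Bigr)
\]
vanishes only at purely imaginary $x$. The method of deriving inequalities from such zeros is due to Newman \cite{Newman}.

Let $\mathcal T_J$ be the operator on the sphere with kernel proportional to $e^{J\mathbf l\cdot\mathbf l'}$, normalized to preserve the constant function $|Y_0\rangle$. Its eigenvalues on spherical harmonics are $I_{\ell+1/2}(J)/I_{1/2}(J)=1-\ell(\ell+1)/2J+O(J^{-2})$, and they lie in $(0,1]$. With $J=N/2b\tau$, the Chernoff product formula \cite{Chernoff} gives
\[
Z_\tau(F)\equiv\langle Y_0|e^{-\tau(b\mathbf L^2-Fd_z)}|Y_0\rangle=\lim_{N\to\infty}\langle Y_0|\bigl(e^{\tau Fd_z/N}\mathcal T_J\bigr)^N|Y_0\rangle .
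\]
The expression under the limit is the normalized partition function above, with $x=\tau Fd/N$. It is an even entire function of $F$ of exponential type with imaginary zeros. By the Hadamard theorem it equals $\prod_i(1+F^2/t_i^2)$ with real $t_i$. The first three derivatives of its logarithm with respect to $F^2$ therefore have the signs $+,-,+$.

The corresponding non-strict inequalities for finite differences survive pointwise limits. The ground state is positive and nondegenerate, so $w(F)=\lim_{\tau\to\infty}\tau^{-1}\ln Z_\tau(F)$ and $w$ is smooth. It follows that $\alpha_\perp=2\,dw/d(F^2)$ is a nonincreasing convex function of $F^2$.

By (\ref{alpha}), $\alpha_\perp$ is positive and at most $d/F$. If its derivative vanished at some point, convexity and monotonicity would make it constant beyond that point, which is impossible. Therefore
\[
\alpha_\parallel=\alpha_\perp+F\,\frac{d\alpha_\perp}{dF}<\alpha_\perp .
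\]
Positivity of $\alpha_\parallel$ and the zero-field value $d^2/3b$ follow from the sums in (\ref{alpha}). This proves (\ref{ineq}).

Concavity of $w$ in $F^2$ also gives $w(|\mathbf F_0+\mathbf f|)\le w(F_0)+\mathbf d_0\cdot\mathbf f+\alpha_\perp f^2/2$ for every vector $\mathbf f$. In any normalized rotor state with mean dipole $\bar{\mathbf d}$, the variational principle gives $\langle h\rangle-\mathbf f\cdot\bar{\mathbf d}\ge-w(|\mathbf F_0+\mathbf f|)$. Choosing $\mathbf f=(\bar{\mathbf d}-\mathbf d_0)/\alpha_\perp$, we obtain the inequality used after (\ref{en}):
\[
\langle h\rangle+w(F_0)\ge\frac{|\bar{\mathbf d}-\mathbf d_0|^2}{2\alpha_\perp}.
\]

\section{Appendix B: Lorentz-invariant equations for long waves}

We follow the effective-action approach of Refs.~\cite{Son,Kovtun,Caputo}, taking the conserved particle current as the variable. At lowest order in gradients the Lagrangian depends on the rest-frame concentration $n$ and the rest-frame fields $\mathbf E'$, $\mathbf B'$. Time reversal makes it even in $\mathbf B'$, so
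\[
\mathcal L=-\mathcal E(n,E')+\frac{E'^2-\eta_\perp B_\perp'^2-\eta_\parallel B_\parallel'^2}{8\pi}+O(B'^4),
\]
where the components of $\mathbf B'$ refer to the direction of $\mathbf E'$.

We solve the continuity equation by writing the laboratory concentration as $n_0(1-\nabla\cdot\bm\xi)$ and the current as $n_0\mathbf v$, with $\mathbf v=\dot{\bm\xi}$. The Lorentz transformation gives, to the required order,
\begin{gather*}
n=n_0\Bigl(1-\nabla\cdot\bm\xi-\frac{v^2}{2c^2}\Bigr),\qquad
E'=E_0+\delta E_z+\frac{\delta E_\perp^2}{2E_0}+\Gamma,\\
B_\perp'^2=B_\perp^2+2E_0\Gamma,\qquad B_\parallel'^2=B_z^2,\qquad
\Gamma=\frac{(\mathbf v\times\mathbf B)_z}{c}+\frac{E_0v_\perp^2}{2c^2}.
\end{gather*}
The linear terms of $\mathcal L$ are total derivatives, and $\Gamma$ enters with the coefficient $\tilde P$. After integration by parts in time, the Faraday law replaces $(\mathbf v\times\mathbf B)_z/c$ by $\bm\xi\cdot(\partial_z\delta\mathbf E-\nabla\delta E_z)$. The quadratic Lagrangian is
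\[
\mathcal L_2=\frac12\dot{\bm\xi}\rho\dot{\bm\xi}-\frac K2(\nabla\cdot\bm\xi)^2+\bm\xi\cdot\bigl(\tilde P\partial_z\delta\mathbf E+Q\nabla\delta E_z\bigr)+\frac{\delta\mathbf E\,\varepsilon\,\delta\mathbf E-\mathbf B\eta\mathbf B}{8\pi}.
\]
Its equations of motion are
\begin{gather}
\rho\ddot{\bm\xi}=K\nabla(\nabla\cdot\bm\xi)+\tilde P\partial_z\delta\mathbf E+Q\nabla\delta E_z,\label{B1}\\
\partial_t\mathbf D=c\nabla\times(\eta\mathbf B),\qquad\nabla\cdot\mathbf D=0,\qquad
\mathbf D=\varepsilon\,\delta\mathbf E-4\pi\bigl(\tilde P\partial_z\bm\xi+Q\mathbf e_z\nabla\cdot\bm\xi\bigr).\label{B2}
\end{gather}

For $\bm\xi$ and $\delta\mathbf E$ along $\mathbf e_y$, equation (\ref{B1}) gives $D=(\varepsilon_\perp-4\pi P_\theta^2/\rho_\perp u^2)\,\delta E$. Equation (\ref{B2}) then yields (\ref{covo}).

For vectors in the $xz$ plane put $\nu=-\nabla\cdot\bm\xi$, $E_t=\mathbf t\cdot\delta\mathbf E$ and $\sigma=K\nu-\bm\Pi\cdot\delta\mathbf E$. We have $\mathbf D=\varepsilon\,\delta\mathbf E+4\pi\bm\Pi\nu-4\pi ikP_\theta(\mathbf t\cdot\bm\xi)\mathbf t$. Since $\mathbf D$ is transverse, $\delta\mathbf E=4\pi\varepsilon^{-1}(Y\mathbf t-\bm\Pi\nu)$ for some scalar $Y$. This means that $(\sigma,E_t)^{\mathsf T}=S(\nu,Y)^{\mathsf T}$. Equations (\ref{B1}) and (\ref{B2}) take the form
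\[
-iku^2\bm\xi=\rho^{-1}\bigl(\sigma\hat{\mathbf k}-P_\theta E_t\mathbf t\bigr),\qquad
4\pi u^2\bigl(Y-ikP_\theta\,\mathbf t\cdot\bm\xi\bigr)=\eta_\perp c^2E_t .
\]
We project the first equation on $\hat{\mathbf k}$, and insert its projection on $\mathbf t$ into the second. The result is $u^2(\nu,Y)^{\mathsf T}=M(\sigma,E_t)^{\mathsf T}$. Hence $u^2$ is an eigenvalue of $MS$, which is equation (\ref{cove}).

\end{document}
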